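# Liouville theorems for steady Navier–Stokes flows from one or two velocity components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a smooth steady Navier–Stokes flow in $\mathbb R^3$ that has finite Dirichlet integral and vanishes at infinity. Liu and Luo proved that $u=0$ if $u_3\in L^{3/2,\infty}$ or $(u_1,u_2)\in L^{4,\infty}$. We raise the first exponent to $(7+\sqrt{65})/4=3.765\ldots$ and the second to $22/5$. We also show that the $L^{4,\infty}$ condition is needed only for the swirl about one axis, with no symmetry assumption. Finally, either of the decay conditions $u_3=O(|x|^{-0.72})$ and $(u_1,u_2)=o(|x|^{-2/3})$ forces $u=0$.

## 1. Introduction

A *D-solution* is a smooth solution of
$$
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0\quad\text{in }\mathbb R^3
$$
such that
$$
D:=\int_{\mathbb R^3}|\nabla u|^2\,dx<\infty,\qquad \lim_{|x|\to\infty}u(x)=0 .
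$$
Whether every D-solution vanishes is an open problem.

Write $x=(x_h,z)$, $r=|x_h|$, $u_h=(u_1,u_2)$ and $w=u_3$. Off the vertical axis, the radial and swirl components are
$$
u_r=\frac{x_1u_1+x_2u_2}{r},\qquad u_\theta=\frac{x_1u_2-x_2u_1}{r}.
$$
The flow is never assumed to be axisymmetric.

### Previous results

For the full velocity, Galdi [7, Theorem X.9.5] proved that $u\in L^{9/2}$ implies $u=0$. Chae and Wolf [4] improved this by a logarithm. The annular estimate of Seregin and Wang [15] shows that $u=o(|x|^{-2/3})$ suffices. See [18] for cylindrical decay conditions and [13, 19] for recent vorticity criteria. As noted in [19], no criterion $u\in L^a$ with $a>9/2$ is known.

For ordinary integrability or decay of fixed Cartesian components, the best results I know are those of Liu and Luo [11]. They prove that a D-solution vanishes if
$$
u_3\in L^{3/2,\infty}\qquad\text{or}\qquad u_h\in L^{4,\infty},
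$$
and hence if $u_3=O(|x|^{-2})$ or $u_h=O(|x|^{-3/4})$. They have also treated a one-component condition for the MHD system [12]. I have not seen the precise statement of that result, and the comparisons below are with [11]. Mixed-norm conditions appear in [2], and conditions on $u\cdot x/|x|$ in [17].

Criteria on the swirl alone are known for *axisymmetric* D-solutions. Korobkov, Pileckas and Russo [10] treat $u_\theta=0$. Chae and Weng [3] treat $ru_\theta\to0$ at infinity, and $ru_\theta\in L^a$ with $2\le a<\infty$.

### New results

**Theorem 1 (one Cartesian component).** *A D-solution vanishes if either of the following holds:*

*(a) $u_3\in L^{a,\infty}(\mathbb R^3)$ for some $1\le a\le a_*:=\dfrac{7+\sqrt{65}}4=3.765\ldots$;*

*(b) $u_3=O(|x|^{-\gamma})$ at infinity for some $\gamma>\gamma_*:=\dfrac{7-\sqrt{17}}4=0.719\ldots$.*

**Theorem 2 (two Cartesian components).** *Let $u$ be a D-solution.*

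*(a) If $u_h\in L^{a,\infty}(\mathbb R^3)$ for some $1\le a\le 22/5$, then $u=0$.*

*(b) Suppose that $L_r=\limsup_{|x|\to\infty}|x|^{2/3}|u_r|$ and $L_\theta=\limsup_{|x|\to\infty}|x|^{2/3}|u_\theta|$ are finite. Then $D\le CL_rL_\theta^2$, with an absolute constant $C$. In particular, $u_h=o(|x|^{-2/3})$ implies $u=0$.*

**Theorem 3 (the swirl alone).** *A D-solution vanishes if*
$$
\int_{B_R}u_\theta^2\,dx=O(R^{3/2})\qquad(R\to\infty).
$$
*This holds in particular if $u_\theta\in L^{4,\infty}(\mathbb R^3)$, if $|u_\theta|\le Cr^{-3/4}$, or if $ru_\theta$ is bounded.*

By Euclidean invariance, the vertical axis may be replaced by any line. The comparison with [11] is as follows.

| Hypothesis | Liu–Luo [11] | This paper |
|---|---|---|
| integrability of $u_3$ | $L^{3/2,\infty}$ | $L^{3.765\ldots,\infty}$ |
| decay of $u_3$ | $O(\lvert x\rvert^{-2})$ | $O(\lvert x\rvert^{-0.72})$ |
| integrability of $u_h$ | $L^{4,\infty}$ | $L^{22/5,\infty}$ |
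| decay of $u_h$ | $O(\lvert x\rvert^{-3/4})$ | $o(\lvert x\rvert^{-2/3})$ |
| components required in $L^{4,\infty}$ | $u_r$ and $u_\theta$ | $u_\theta$ only |

Theorem 2(b) reaches, with two components, the classical decay exponent $2/3$ for the full velocity. The other exponents fall short of the full-velocity values $9/2$ and $2/3$, and I do not claim that they are optimal.

### Method and credit

There are two main new estimates. The first shows that $u_3$ controls the area of the horizontal sections of the pressure level sets (Lemma 5). The second shows that the swirl controls the pressure, and hence the whole kinetic energy, on cylinders (Lemma 7).

From [11] I take the combination of the head-pressure sign with anisotropic cutoffs, the use of the vertical momentum equation, and identity (5.4). Integrability of $\nabla^2p$ and radial momentum identities were used for axisymmetric flows in [10]. Testing the pressure equation with radial weights to exploit the head pressure is familiar from Frehse and Růžička [6]. Section 5 uses a weak form of Adams' trace inequality [1], proved here directly, and a splitting in the style of Hedberg [9].

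## 2. Preliminaries

Unless called absolute, constants may depend on the solution and on fixed exponents. They do not depend on scales or levels. For $g\in L^{a,\infty}$ and $0<\beta<a$ we use the standard bound
$$
\int_S|g|^\beta\le C\|g\|_{L^{a,\infty}}^\beta|S|^{1-\beta/a}.\tag{2.1}
$$

A D-solution belongs to $L^6\cap L^\infty$. Since it is bounded, it suffices to prove Theorems 1(a) and 2(a) for the largest exponents.

After subtracting a constant, $p\in L^3$ and $p\to0$ at infinity; see [7, Theorem X.5.1] and [11, §2.2]. Put
$$
q=-p,\qquad \Pi=q-\tfrac12|u|^2,\qquad V(t)=|\{q>t\}| .
$$
The function $\Pi$ tends to zero at infinity and satisfies $-\Delta\Pi+u\cdot\nabla\Pi=|\operatorname{curl}u|^2$. The maximum principle gives the well-known inequalities
$$
0\le\Pi\le q,\qquad |u|^2\le2q .\tag{2.2}
$$
With summation over repeated indices, the pressure equation and the energy identity are
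$$
\Delta q=\partial_i\partial_j(u_iu_j)=\partial_iu_j\,\partial_ju_i,\tag{2.3}
$$
$$
|\nabla u|^2=\operatorname{div}\big(\Pi u+\tfrac12\nabla|u|^2\big).\tag{2.4}
$$

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let
$$
E=E(R,H)=\{r<R,\ |z|<H\}.
$$
Testing (2.4) with $\chi(r/R)\chi(|z|/H)$ and using (2.2) gives, with an absolute constant,
$$
\int_{E(R/2,H/2)}|\nabla u|^2\le C(I_1+I_2+I_3),\tag{2.5}
$$
where
$$
I_1=\frac1R\int_{E\cap\{r>R/2\}}q|u_r|,\qquad
I_2=\frac1H\int_{E\cap\{|z|>H/2\}}q|w|,\qquad
I_3=\frac{\big(D\int_Eq\big)^{1/2}}{\min(R,H)} .
$$
If all three terms tend to zero along some sequence with $R,H\to\infty$, then $D=0$, and so $u=0$.

We shall twice use the following fact. An entire harmonic function vanishes if it is a finite sum of derivatives, of order at least zero, of functions in $L^1$ or in $L^{a,\infty}$ with $1<a<\infty$. To see this, convolve with a radial mollifier and let its radius tend to infinity.

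**Lemma 4.** *The functions $M_i(\tau)=\sup\{q(x):x_i=\tau\}$, $i=1,2,3$, belong to $L^1(\mathbb R)$. Moreover,*
$$
\int_{\{t<q<2t\}}|\nabla q|^2\le tD\qquad(t>0).\tag{2.6}
$$

*Proof.* By the div–curl theorem [5], the scalar product of a divergence-free $L^2$ field and a curl-free $L^2$ field lies in the Hardy space $\mathcal H^1$. Hence $\Delta q=\sum_i\partial_iu\cdot\nabla u_i\in\mathcal H^1$.

The Riesz transforms $\mathcal R_j$ are bounded on $\mathcal H^1\subset L^1$ [16, Chapter III]. By the fact above, $\partial_j\partial_kq=-\mathcal R_j\mathcal R_k\Delta q\in L^1$. Since $q\to0$ at infinity, integration over horizontal quadrants gives
$$
M_3(z)\le\int_{\mathbb R^2}|\partial_1\partial_2q(x_h,z)|\,dx_h .
$$
Thus $M_3\in L^1$, and the same argument applies to $M_1$ and $M_2$.

For (2.6), test (2.3) with the compactly supported function $\min\{(q-t)_+,t\}$ and use $|\Delta q|\le|\nabla u|^2$. ∎

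## 3. One Cartesian component

The vertical momentum equation is $\partial_zq=\operatorname{div}(wu)-\Delta w$. Since $\partial_z^2w=-\operatorname{div}_h\partial_zu_h$, it can be written as
$$
\partial_zq=2w\,\partial_zw+\operatorname{div}_h\big(wu_h-\nabla_hw+\partial_zu_h\big).\tag{3.1}
$$
We test this equation with a function of the pressure itself.

**Lemma 5.** *Suppose $w\in L^{a,\infty}$ with $10/3<a\le6$, and put $s=\frac{3a-2}{a+2}$, so that $s>3/2$. Then, for $0<\beta<s$,*
$$
\sup_z\int_{\{r<R\}}q(x_h,z)^\beta\,dx_h=o\big(R^{2-2\beta/s}\big)\qquad(R\to\infty).\tag{3.2}
$$

*Proof.* Define
$$
A(t)=\sup_z\big|\{x_h:q(x_h,z)>t\}\big| .
$$
This function is nonincreasing, finite for $t>0$, and zero for large $t$.

*Step 1: an inequality for sections.* Let $G(\tau)=1-\chi(\tau/2t)$. The function $G(q)$ has compact support and equals $1$ where $q\ge2t$. The functions $G'(q)$ and $G''(q)$ vanish outside $S=\{t<q<2t\}$. They are bounded by $C/t$ and $C/t^2$, respectively.

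Multiply (3.1) by $G'(q)$, integrate over $\{z<z_0\}$, and integrate by parts in $x_h$ only:
$$
\int_{\mathbb R^2}G(q(x_h,z_0))\,dx_h
=\int_{\{z<z_0\}}\Big[2G'(q)\,w\,\partial_zw-G''(q)\,\nabla_hq\cdot\big(wu_h-\nabla_hw+\partial_zu_h\big)\Big].
$$
On $S$ we have $|u_h|\le2\sqrt t$. By Cauchy–Schwarz and (2.6), the right side is at most
$$
Ct^{-1}\|w\|_{L^2(S)}D^{1/2}+Ct^{-2}(tD)^{1/2}\big(t^{1/2}\|w\|_{L^2(S)}+D^{1/2}\big).
$$
Put $\sigma=\frac12-\frac1a\in(0,\frac13]$. Taking the supremum over $z_0$ and using (2.1), we get
$$
A(2t)\le Ct^{-1}V(t)^\sigma+Ct^{-3/2}.\tag{3.3}
$$
Since $q\in L^3$, we have $V(t)\le Ct^{-3}$. This gives the rough bound $A(t)\le Ct^{-2}$ for $t\le1$.

*Step 2: iteration.* The section of $\{q>t\}$ at height $z$ is empty unless $M_3(z)>t$. Therefore
$$
V(t)\le t^{-1}\zeta(t)A(t),\qquad \zeta(t):=\int_{\mathbb R}\min\{M_3(z),t\}\,dz .
$$
By Lemma 4, $\zeta$ is bounded and $\zeta(t)\to0$ as $t\to0$.

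Set $y(t)=t^sA(t)$. The choice of $s$ means exactly that $s-1=\sigma(s+1)$. So (3.3) yields
$$
y(2t)\le C\big(\zeta(t)y(t)\big)^\sigma+Ct^{s-3/2}.\tag{3.4}
$$
Hence $Y=1+y$ satisfies $Y(t)\le KY(t/2)^\sigma$ for $0<t\le1$, with some $K\ge1$. Iterating $n$ times and using the rough bound gives
$$
Y(t)\le K^{1/(1-\sigma)}\big(C4^nt^{-2}\big)^{\sigma^n}.
$$
Letting $n\to\infty$ shows that $y$ is bounded on $(0,1]$, and therefore on $(0,\infty)$. Now (3.4) shows that $y(t)\to0$ as $t\to0$.

*Step 3: integration.* Use the layer-cake formula and substitute $t=R^{-2/s}\tau$. The left side of (3.2) is at most
$$
\beta R^{2-2\beta/s}\int_0^\infty\tau^{\beta-1}\min\big\{\pi,\ y(R^{-2/s}\tau)\,\tau^{-s}\big\}\,d\tau .
$$
The integral tends to zero by dominated convergence. ∎

### Proof of Theorem 1(a)

Take $a=a_*$, the positive root of $2a^2-7a-2=0$. Then $s=\sqrt{13/5}$, which lies in $(\frac32,\frac53)$. Choose $H=R^{3/s-1}$. Then $H\le R$ for $R\ge1$, and $H\to\infty$ as $R\to\infty$. Lemma 5 gives
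$$
\int_Eq^{3/2}=o(HR^{2-3/s})=o(R),\qquad \int_Eq=o(HR^{2-2/s}).
$$
By (2.2), the first estimate gives $I_1\to0$. The second gives
$$
I_3=o\big(H^{-1/2}R^{1-1/s}\big)=o\big(R^{\frac32-\frac5{2s}}\big)\to0 .
$$
Finally, by Hölder's inequality and (2.1),
$$
I_2\le H^{-1}\|q\|_{L^{3/2}(E)}\|w\|_{L^3(E)}
=o\Big(H^{-1}R^{2/3}(R^2H)^{\frac13-\frac1a}\Big).
$$
The exponent of $R$ in the last expression is
$$
2-\frac2s-\frac1a\Big(1+\frac3s\Big)=\frac{2(2a^2-7a-2)}{a(3a-2)}=0 .
$$
Thus $I_2\to0$, and (2.5) gives $u=0$. ∎

For part (b) we need one more estimate.

**Lemma 6.** *Suppose $|w|\le C(1+|x|)^{-\gamma}$ with $\frac12<\gamma<1$, and put $\kappa=\frac2{3-2\gamma}$. Then*
$$
m(R):=\sup_{y\in\mathbb R^2,\ z\in\mathbb R}\ \int_{\{|x_h-y|<R\}}q(x_h,z)\,dx_h\le CR^{2-\kappa}\qquad(R\ge1).
$$

*Proof.* The number $m=m(R)$ is finite because $q$ is bounded. Fix $y$, let $\eta(x_h)=\chi(|x_h-y|/2R)$, and define
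$$
F(z)=\int_{\mathbb R^2}\big[(q-w^2)\eta+u_h\cdot\nabla_h\eta\big]\,dx_h .
$$
By (3.1),
$$
F'(z)=-\int_{\mathbb R^2}w\,\big(u_h\cdot\nabla_h\eta+\Delta_h\eta\big)\,dx_h .
$$
The support of $\eta$ is covered by a bounded number of discs of radius $R$. By (2.2) and Cauchy–Schwarz, $\int|u_h||\nabla_h\eta|\,dx_h\le Cm^{1/2}$ at every height. The decay of $w$ then gives
$$
|F'(z)|\le C|z|^{-\gamma}(m^{1/2}+1),\qquad \int w^2\eta\,dx_h\le CR^{2-2\gamma}.
$$

Given $z_0$ and $L\ge R$, choose $z_1\in[z_0,z_0+L]$ with $M_3(z_1)\le\|M_3\|_{L^1}/L$. Then $F(z_1)\le CR^2/L+Cm^{1/2}$. The integral of $|z|^{-\gamma}$ over any interval of length $L$ is at most $CL^{1-\gamma}$. Comparing $F(z_0)$ with $F(z_1)$ and taking the supremum over $y$ and $z_0$, we obtain
$$
m\le C\big(R^2/L+R^{2-2\gamma}+L^{1-\gamma}(m^{1/2}+1)\big).
$$
By Young's inequality, $m\le C(R^2/L+L^{2-2\gamma})$. Take $L=R^\kappa$, which is allowed because $\kappa>1$. ∎

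### Proof of Theorem 1(b)

Decreasing $\gamma$ if necessary, assume $\gamma_*<\gamma\le\frac34$. Then $2\gamma^2-7\gamma+4<0$, which is equivalent to $\kappa+\gamma>2$. In particular $\kappa>\frac54$. Choose $H=R^{3/4}$.

Since $\gamma_*>\frac57$, we have $w\in L^{21/5,\infty}$. Lemma 5 applies with $s=53/31$ and gives
$$
I_1=o\big(R^{-1}HR^{2-3/s}\big)=o\big(R^{\frac{13}{53}-\frac14}\big)\to0 .
$$
Lemma 6 gives
$$
I_3\le CH^{-1/2}R^{1-\kappa/2}=CR^{\frac58-\frac\kappa2}\to0 .
$$
For $|z|\ge1$, split the horizontal plane into the disc $r<|z|$ and dyadic annuli. By Lemma 6,
$$
\int_{\mathbb R^2}q|w|\,dx_h\le C\sum_{j\ge0}(2^j|z|)^{2-\kappa-\gamma}\le C|z|^{2-\kappa-\gamma}.
$$
Hence $I_2\le CH^{2-\kappa-\gamma}\to0$, and (2.5) gives $u=0$. ∎

## 4. The swirl controls the pressure

**Lemma 7.** *There is an absolute constant $C$ such that every D-solution satisfies*
$$
\int_{E(R,H)}q\,dx\le C\int_{\mathbb R^3}\frac{u_\theta^2}{1+r^2/R^2+z^2/H^2}\,dx\qquad(0<R\le H).\tag{4.1}
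$$

*Proof.* Write $T\varphi=q\Delta\varphi-u_iu_j\partial_i\partial_j\varphi$. By (2.3) and approximation,
$$
\int T\varphi\,dx=0\quad\text{for every compactly supported }\varphi\in W^{2,1}(\mathbb R^3).\tag{4.2}
$$
We construct a function $\varphi$ for which only the swirl contributes negatively to $T\varphi$.

*Step 1: the test function.* Put $\varepsilon=R/(4H)\le\frac14$, and define
$$
b(z)=(4R^2+\varepsilon^2z^2)^{1/2},\qquad \rho=\frac r{b(z)},\qquad \varphi=\log b(z)+h(\rho),
$$
where
$$
h(\rho)=\begin{cases}\rho^2-1-\rho^2\log\rho,&\rho\le1,\\ \log\rho,&\rho\ge1.\end{cases}
$$
The function $\varphi$ is $C^1$ everywhere and $C^2$ off the axis. Its second derivatives have at most a logarithmic singularity on the axis, so $\varphi\in W^{2,1}_{\rm loc}$. Direct computation gives
$$
\ell:=h''+\frac{h'}\rho=4\log_+\frac1\rho,\qquad
k:=\frac{h'}\rho-h''=2\min\{1,\rho^{-2}\},
$$
$$
n:=1-\rho h'=\int_\rho^\infty\tau\,\ell(\tau)\,d\tau .
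$$
Both $n$ and $\rho^2\ell$ lie between $0$ and $\min\{1,\ell\}$. Moreover $\varphi_z=(b'/b)\,n$, and
$$
b^2\Big(\varphi_{rr}+\frac{\varphi_r}r\Big)=\ell,\qquad
b^2\Big(\frac{\varphi_r}r-\varphi_{rr}\Big)=k,\qquad
b^2\varphi_{rz}=-b'\rho\ell,
$$
$$
e:=b^2\varphi_{zz}=(\varepsilon^2-2b'^2)\,n+b'^2\rho^2\ell .
$$
Since $|b'|\le\varepsilon\le\frac14$, we have $|e|\le\frac18\min\{1,\ell\}$.

*Step 2: a pointwise inequality.* Because $\varphi$ is axisymmetric, every vector $u$ satisfies
$$
u_iu_j\partial_i\partial_j\varphi=u_r^2\varphi_{rr}+u_\theta^2\frac{\varphi_r}r+w^2\varphi_{zz}+2u_rw\,\varphi_{rz}.
$$
Substituting $q=\Pi+\frac12(u_r^2+u_\theta^2+w^2)$ gives
$$
b^2\,T\varphi=(\ell+e)\Pi+\frac{\ell-e}2w^2+\frac{k+e}2u_r^2-\frac{k-e}2u_\theta^2+2b'\rho\ell\,u_rw .
$$
The last term satisfies
$$
|2b'\rho\ell\,u_rw|\le\tfrac14\big(\ell w^2+\rho^2\ell\,u_r^2\big)\le\tfrac14\big(\ell w^2+\mathbf 1_{\{\rho<1\}}u_r^2\big).
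$$
Since $\Pi\ge0$, it follows that
$$
b^2\,T\varphi\ge\tfrac78\ell\,\Pi+\tfrac3{16}\ell\,w^2+\tfrac{11}{16}\mathbf 1_{\{\rho<1\}}u_r^2-\tfrac{17}{16}\min\{1,\rho^{-2}\}\,u_\theta^2 .
$$
The first three terms on the right are nonnegative everywhere. On $E$ we have $b^2\le5R^2$ and $\rho\le\frac12$, so $\ell\ge2$. There the three terms add up to at least $\frac34(q-\frac12u_\theta^2)$. Also,
$$
\max\{b,r\}^2\ge\frac{R^2}{32}\Big(1+\frac{r^2}{R^2}+\frac{z^2}{H^2}\Big)\quad\text{on }\mathbb R^3 .
$$
Hence, with absolute constants $c,C>0$,
$$
R^2\,T\varphi\ge c\,q\,\mathbf 1_E-\frac{Cu_\theta^2}{1+r^2/R^2+z^2/H^2}.\tag{4.3}
$$

*Step 3: the cutoff at infinity.* Keep $R$ and $H$ fixed. Apply (4.2) to $(\varphi-\log\Lambda)\,\chi(|x|/\Lambda)$, with $\Lambda$ large. We have $\varphi=\log\max\{b,r\}+O(1)$ and $|\nabla\varphi|\le C/\max\{b,r\}$. Thus
$$
|\varphi-\log\Lambda|+\Lambda|\nabla\varphi|\le C_{R,H}\qquad\text{for }\Lambda/2\le|x|\le\Lambda .
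$$
By (2.2) and Hölder's inequality,
$$
\Big|\int\chi(|x|/\Lambda)\,T\varphi\Big|\le\frac{C_{R,H}}{\Lambda^2}\int_{\{\Lambda/2<|x|<\Lambda\}}q\le C_{R,H}\|q\|_{L^3(|x|>\Lambda/2)}\longrightarrow0 .
$$
Multiply (4.3) by $\chi(|x|/\Lambda)$, integrate, and let $\Lambda\to\infty$. This proves (4.1). ∎

### Proof of Theorem 3

Take $H=R$ in (4.1) and decompose the right side dyadically. For $R\ge1$,
$$
\int_{B_R}q\le C\sum_{j\ge0}4^{-j}\int_{B_{2^jR}}u_\theta^2\le CR^{3/2}.
$$
Let $Q_\tau=(-\tau,\tau)^3$ and $\mu(\tau)=\sum_i\big(M_i(\tau)+M_i(-\tau)\big)$. Then $q\le\mu(\tau)$ on $\partial Q_\tau$, and $\mu\in L^1(0,\infty)$ by Lemma 4. Note that $Q_{R/2}\subset B_R$.

By Chebyshev's inequality, there is $\tau\in(R/4,R/2)$ at which each of the three quantities below is at most four times its mean over that interval. For this $\tau$,
$$
\mu(\tau)=o(R^{-1}),\qquad \int_{\partial Q_\tau}q\le CR^{1/2},\qquad \int_{\partial Q_\tau}|\nabla u|^2\le CR^{-1}.
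$$
Integrating (2.4) over $Q_\tau$ and using (2.2), we find
$$
\int_{Q_\tau}|\nabla u|^2\le\sqrt{2\mu(\tau)}\int_{\partial Q_\tau}q+\Big(2\int_{\partial Q_\tau}q\Big)^{1/2}\Big(\int_{\partial Q_\tau}|\nabla u|^2\Big)^{1/2}\le o(1)+CR^{-1/4}.
$$
Letting $R\to\infty$ gives $u=0$.

The first special case follows from (2.1), and the second from $\int_{B_R}r^{-3/2}dx=CR^{3/2}$. The third is contained in the second because $u$ is bounded. ∎

### Proof of Theorem 2(b)

Since $\int_{\mathbb R}|x|^{-4/3}dz=Cr^{-1/3}$, we have
$$
\int_{\mathbb R^3}\frac{|x|^{-4/3}}{1+r^2/R^2}\,dx=CR^{5/3}.
$$
Letting $H\to\infty$ in (4.1) therefore gives a bound on the infinite cylinder:
$$
\int_{\{r<R\}}q\,dx\le\big(CL_\theta^2+o(1)\big)R^{5/3}\qquad(R\to\infty).
$$
Let $H\to\infty$ in (2.5), with $R$ fixed. Then $I_2\to0$, because $w$ is bounded and $q$ is integrable on the cylinder. Uniformly in $H\ge R$,
$$
I_3=O(R^{-1/6}),\qquad I_1\le R^{-1}\big(L_r+o(1)\big)(R/2)^{-2/3}\big(CL_\theta^2+o(1)\big)R^{5/3}.
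$$
Letting $R\to\infty$ gives $D\le CL_rL_\theta^2$, with an absolute constant. ∎

## 5. Proof of Theorem 2(a)

Assume $u_h\in L^{22/5,\infty}$ and put $f=|u_h|^2$. By (2.1),
$$
\int_Sf\le C|S|^{6/11},\qquad \int_S|u_h|\le C|S|^{17/22}.
$$
Since $u_\theta^2\le f$, Lemma 7 gives, for $R\le H$,
$$
\int_{E}q\le C\sum_{j\ge0}4^{-j}\int_{E(2^jR,\,2^jH)}f\le C(R^2H)^{6/11}.\tag{5.1}
$$

Define
$$
P(x)=\int_{\mathbb R^3}\frac{f(y)}{|x-y|^2}\,dy .
$$
This is finite everywhere, because $f$ is bounded and its integral over any ball of radius $\rho$ is at most $C\rho^{18/11}$. The swirl about any vertical axis is bounded by $|u_h|$. So Lemma 7, translated to the centre $x$ and used with $R=H=\rho$, gives
$$
\int_{B_\rho(x)}q\le C\rho^2P(x)\qquad(x\in\mathbb R^3,\ \rho>0).\tag{5.2}
$$

**Step 1: the set where $P$ is large.** We claim that
$$
\int_{\{P>\lambda\}}q\le C\lambda^{-9/2}\qquad(\lambda>0).\tag{5.3}
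$$
Let $S$ be a bounded measurable subset of $\{\lambda<P\le2\lambda\}$ with $m:=\int_Sq>0$. Put $g_\rho(y)=\int_{S\cap B_\rho(y)}q$. If $B_\rho(y)$ contains a point $x\in S$, then $B_\rho(y)\subset B_{2\rho}(x)$. By (5.2) and Fubini's theorem,
$$
\|g_\rho\|_\infty\le C\min\{\lambda\rho^2,m\},\qquad \|g_\rho\|_1=C\rho^3m .
$$
For any bounded integrable $g\ge0$, the layer-cake formula and Hölder's inequality give
$$
\int fg\le C\int_0^{\|g\|_\infty}|\{g>\tau\}|^{6/11}\,d\tau\le C\|g\|_\infty^{5/11}\|g\|_1^{6/11}.
$$
Summing over $\rho\in\{2^j:j\in\mathbb Z\}$, we obtain
$$
\lambda m\le\int_SPq\le C\sum_\rho\rho^{-2}\int fg_\rho
\le Cm^{6/11}\sum_\rho\rho^{-4/11}\min\{\lambda\rho^2,m\}^{5/11}.
$$
The last sum decays geometrically on both sides of $\rho=(m/\lambda)^{1/2}$. Hence $\lambda m\le Cm(\lambda/m)^{2/11}$, that is, $m\le C\lambda^{-9/2}$.

Now exhaust $\{\lambda<P\le2\lambda\}$ by bounded sets, and sum over the levels $2^j\lambda$ with $j\ge0$. This proves (5.3).

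**Step 2: the oscillation of $q$.** As observed in [11], incompressibility turns (2.3) into
$$
\Delta q=\operatorname{div}X,\qquad X=\big(\operatorname{div}_h(u_h\otimes u_h),\ 2u_h\cdot\nabla_hw\big).\tag{5.4}
$$
Indeed, $2\operatorname{div}_h(wu_h)+\partial_z(w^2)=2u_h\cdot\nabla_hw$.

We have $|X|\le C|u_h||\nabla u|$. Hölder's inequality in Lorentz spaces [14] gives $L^{22/5,\infty}\cdot L^2\subset L^{11/8,2}$, so $X\in L^{11/8,2}$. The Riesz transforms are bounded on this space by interpolation. By the fact on harmonic functions in Section 2,
$$
\partial_kq=-\mathcal R_k\mathcal R_jX_j\in L^{11/8,2}.
$$

Let $q_\rho(x)$ be the mean of $q$ over $B_\rho(x)$. The potential estimate [8, Lemma 7.16] gives
$$
|q-q_\rho|\le C\rho\,K_\rho*|\nabla q|,\qquad K_\rho(x)=\rho^{-1}|x|^{-2}\mathbf 1_{\{|x|<\rho\}} .
$$
Since $\|K_\rho\|_1=4\pi$, convolution with $K_\rho$ is bounded on $L^{11/8,2}$, uniformly in $\rho$. For $g\in L^1$,
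$$
\|K_\rho*g\|_{L^{11/8,2}}\le C\|K_\rho\|_{L^{11/8}}\|g\|_1=C\rho^{-9/11}\|g\|_1 .
$$
Integrable functions are dense in $L^{11/8,2}$. Therefore $K_\rho*|\nabla q|\to0$ in that space, and
$$
\|q-q_\rho\|_{L^{11/8,\infty}}=o(\rho)\qquad(\rho\to\infty).\tag{5.5}
$$

**Step 3: the distribution of $q$.** By (5.2), $q_\rho\le C_1P/\rho$ for some constant $C_1$. Fix $B>0$, and for small $t>0$ choose
$$
\lambda=Bt^{14/47},\qquad \rho=2C_1\lambda/t .
$$
Then $\rho\to\infty$ as $t\to0$. On $\{q>t,\ P\le\lambda\}$ we have $q-q_\rho>t/2$. By (5.3) and (5.5),
$$
V(t)\le Ct^{-1}\lambda^{-9/2}+o\big((\lambda/t^2)^{11/8}\big)=\big(CB^{-9/2}+o(1)\big)\,t^{-110/47}\qquad(t\to0).
$$
Since $B$ is arbitrary, $v(t):=t^{110/47}V(t)$ tends to zero as $t\to0$. It is also bounded on $(0,\infty)$, because $V$ is nonincreasing and vanishes for large $t$.

**Step 4: the energy flux.** Take $R=N^{76}$ and $H=N^{79}$, with $N\to\infty$. Then $R^2H=N^{231}$, and (5.1) gives $\int_Eq\le CN^{126}$. In particular,
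$$
I_3\le CN^{63-76}\to0 .
$$
Let $d(t)=|E\cap\{q>t\}|$. By Chebyshev's inequality and Step 3,
$$
d(N^{-94}\tau)\le N^{220}\,\delta_N(\tau),\qquad
\delta_N(\tau):=\min\big\{C\tau^{-1},\ v(N^{-94}\tau)\,\tau^{-110/47}\big\}.
$$
The functions $\delta_N$ tend to zero pointwise and are bounded by $C\min\{\tau^{-1},\tau^{-110/47}\}$. The layer-cake formula and dominated convergence now give
$$
\int_Eq|u_h|\le C\int_0^\infty d(t)^{17/22}\,dt\le CN^{76}\int_0^\infty\delta_N(\tau)^{17/22}\,d\tau=o(R),
$$
$$
\int_Eq^{3/2}=\frac32\int_0^\infty t^{1/2}d(t)\,dt\le CN^{79}\int_0^\infty\tau^{1/2}\delta_N(\tau)\,d\tau=o(H).
$$
The first estimate gives $I_1\to0$. The second, with $|w|\le\sqrt{2q}$, gives $I_2\to0$. By (2.5), $u=0$. ∎
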